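\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\newtheorem*{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\avg}{avg}

\begin{document}

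\title{The integral trace form as a complete invariant\\ for almost all real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantilla-Soler and Rivera proved that the integral trace form distinguishes totally real $S_n$ number fields when a certain factor $d_s$ of the discriminant, coming from the primes with wild or higher than quadratic ramification, is at most $\sqrt n$. We show that $d_s$ may be as large as a fixed power of the square free part of the discriminant. The power does not depend on the degree, and no hypothesis on the Galois group is needed. It follows that almost all totally real fields of each degree, ordered by the height of a defining polynomial, are determined by their integral trace. The same holds for $S_n$ fields ordered by discriminant when $n\le5$. For cubic fields our exponent is optimal. We also construct infinitely many pairs of non-isomorphic totally real $S_4$ fields with isometric integral traces.
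\end{abstract}

\section{Introduction}

We begin with the statements. After them we discuss the earlier work and the observation on which the proofs rest.

\subsection{Main results}

The \emph{integral trace} $(O_K,\tr_{K/\Q})$ of a number field $K$ is its ring of integers with the bilinear form $(x,y)\mapsto\Tr_{K/\Q}(xy)$. We say that $K$ is \emph{determined by its integral trace} if every number field with an isometric integral trace is isomorphic to $K$. An $S_n$ number field is a field of degree $n$ whose Galois closure has group $S_n$.

\begin{definition}\label{def:ds}
Let $K$ be a totally real number field of discriminant $d_K$. We write $s_K$ for the product of the primes $p$ with $v_p(d_K)=1$, and $t_K:=d_K/s_K$. Let $e_p(K)$ be the largest ramification index above $p$. Following \cite{MR}, for a second field $L$ we put
\[d_f(K,L):=\prod_{\substack{p\ \mathrm{odd}\\ e_p(K)=e_p(L)=2}}p^{v_p(d_K)},\qquad d_s(K,L):=d_K/d_f(K,L).\]
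\end{definition}

If $d_L=d_K$, then $s_K$ divides $d_f(K,L)$, so $d_s(K,L)$ divides $t_K$.

The main theorem of Mantilla-Soler and Rivera \cite[Theorem 5.2]{MR} says that two totally real $S_n$ fields with isometric integral traces are isomorphic if $n\ge d_s(K,L)^2$. For tame fields $d_s(K,L)$ can be replaced by its radical. To state our improvement, put
\[\theta_3:=1,\qquad \theta_n:=\frac{n(n-1)}{\lfloor (n-1)^2/4\rfloor+1}\quad(n\ge4).\]
Then $\theta_4=\theta_5=4$, $\theta_n\to4$, and $\theta_n<13/3$ for all $n$.

\begin{teo}[cf. Theorem \ref{thm:Sn}]
Let $K$ be a totally real $S_n$ number field, $n\ge3$, and let $L$ be any number field. The equivalence
\[(O_K,\tr_{K/\Q})\cong(O_L,\tr_{L/\Q})\iff K\cong L\]
holds
\begin{enumerate}[(i)]
\item if $n\ge d_s(K,L)^{2/n}$;
\item if $s_K\ge d_s(K,L)^{\theta_n}$;
\item for all but finitely many pairs $(K,L)$, of any degree, with a given value of $d_s(K,L)$.
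\end{enumerate}
\end{teo}

The principal part is (ii), where the permitted size of $d_s(K,L)$ grows with the discriminant even if the degree is fixed. With a larger exponent it holds for every Galois group.

\begin{teo}[cf. Theorem \ref{thm:general}]
Every totally real number field $K$ with $s_K\ge t_K^{18}$ is determined by its integral trace.
\end{teo}

\subsubsection{Some applications, and the limits of the results}

In a fixed degree $n$, the hypotheses of \cite{MR} fail as soon as one prime $p>n$ has ramification index $3$, so they miss a positive proportion of fields. Ours miss a set of density zero.

\begin{coro}[cf. Corollary \ref{cor:density}]
In each degree, $100\%$ of the totally real number fields are determined by their integral trace, when counted by the height of a defining polynomial. For $n=3,4,5$ the same is true of the totally real $S_n$ fields ordered by discriminant.
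\end{coro}

For cubic fields the bound in (ii) is optimal up to a constant factor.

\begin{teo}[cf. Theorem \ref{thm:cubic}]
There are infinitely many pairs of non-isomorphic totally real $S_3$ fields $K,L$ with isometric integral traces and $s_K\ge d_s(K,L)/900$.
\end{teo}

Such pairs also occur in degree $4$.

\begin{teo}[cf. Theorem \ref{thm:quartic}]
There are infinitely many pairs of non-isomorphic, tame, totally real $S_4$ fields with isometric integral traces.
\end{teo}

\subsection{Motivation and earlier work}

The determinant of the integral trace is the discriminant. How much more the form knows depends on the kind of field.

\begin{itemize}
\item[(i)] For cyclic fields of odd prime degree, the discriminant determines the form, by Conner and Perlis \cite{CP}. This was extended to tame cyclic fields in \cite{BM}; see \cite{Zh} for the wild case.
\item[(ii)] For tame fields with a complex place, the isometry class depends only on local data \cite{M2}.
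\item[(iii)] Totally real fields of fundamental discriminant are determined by their integral trace. This was shown for cubic fields in \cite{M1} and in general in \cite{MR}, where fields with square free different are also treated. There are analogues for the trace zero form and the shape \cite{MRG}.
\end{itemize}

The introduction of \cite{MR} gives two totally real $S_3$ fields, of discriminant $2^2\cdot3^5\cdot23$, with isometric integral traces. This leaves the following problem.

\begin{question}\label{q}
Let $n\ge4$. Is every totally real $S_n$ number field determined by its integral trace?
\end{question}

Our results give a positive answer for almost all fields of every degree, and a negative answer for $n=4$. We do not settle Question \ref{q} for $n\ge5$, and we do not know the best exponent $\theta_n$ for $n\ge4$.

\subsubsection{Why the square free part matters}

We use the main tool of \cite{MR}. An isometry of integral traces gives a real orthogonal matrix $U$ of algebraic numbers, whose denominators involve only the primes dividing $d_s(K,L)$. In \cite{MR} these denominators are compared with the archimedean size of the entries, and the other primes play no role.

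We observe that each prime dividing $s_K$ makes about one eighth of the half-size minors of $U$ vanish modulo a prime above it. If $K\not\cong L$, the Galois action shows that none of these minors is zero, much as in the uniform position principle of Castelnuovo and Harris for curves. The product formula then bounds $s_K$ by a power of $d_s(K,L)$. Large minors are needed to make this power independent of $n$.

\subsection{Outline of the paper}

In \S\ref{sec:casimir} we recall the matrix $U$ and state the product formula in the form we need. In \S\ref{sec:galois} we study the Galois action on the rows and columns of $U$. In \S\ref{sec:det} we estimate determinants built from $U$, first locally and then globally. The positive results are deduced in \S\ref{sec:results}, and the examples are constructed in \S\ref{sec:examples}.

\section{Casimir pairings}\label{sec:casimir}

Throughout \S\S\ref{sec:casimir}--\ref{sec:det}, $K$ is a totally real field of degree $n$ and
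\[\phi:(O_K,\tr_{K/\Q})\longrightarrow(O_L,\tr_{L/\Q})\]
is a bijective isometry. Then $L$ is totally real, of the same degree and of the same discriminant $d$. We abbreviate $s=s_K$, $d_s=d_s(K,L)$ and $d_f=d_f(K,L)$. By the AM-GM inequality, $\pm1$ are the only $x\in O_L$ with $\Tr(x^2)=n$ (see \cite[Lemma 5.1]{MR}). So we may assume that $\phi(1)=1$.

Let $\Qb\subset\C$ and $G=\Gal(\Qb/\Q)$. Let $X$ and $Y$ be the sets of embeddings of $K$ and $L$ in $\Qb$. They are transitive $G$-sets of the same size, so $K\cong L$ if there is a $G$-map $X\to Y$.

The \emph{Casimir pairing} \cite[\S2]{MR} on $V=\Hom_\Q(K,\Qb)$ is the dual of the trace form. If $\{\alpha_k\}$ is a basis of $K$ and $\{\alpha_k^*\}$ is its dual basis, then
\begin{equation}\label{eq:casimir}
\langle\psi,\chi\rangle=\sum_k\psi(\alpha_k^*)\chi(\alpha_k).
\end{equation}
Put $e_\sigma=\sigma$ for $\sigma\in X$ and $f_\tau=\tau\circ\phi$ for $\tau\in Y$. The trace form equals both $\sum e_\sigma^2$ and $\sum f_\tau^2$, so $\{e_\sigma\}$ and $\{f_\tau\}$ are orthonormal bases of $V$. Since $\phi(1)=1$, we have $\sum e_\sigma=\sum f_\tau$. Hence
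\[U=(c_{\sigma\tau}),\qquad c_{\sigma\tau}=\langle e_\sigma,f_\tau\rangle,\]
is a real orthogonal matrix whose rows and columns add up to $1$. By \eqref{eq:casimir},
\[\gamma(c_{\sigma\tau})=c_{\gamma\sigma,\gamma\tau}\qquad(\gamma\in G).\]

For each prime $p$ we fix an embedding $\Qb\subset\Qb_p$, and write $v_p$ for the valuation with $v_p(p)=1$. A \emph{Galois family} is a family $(x_i)$ of nonzero real algebraic numbers, indexed by a finite nonempty $G$-set, with $\gamma(x_i)=\pm x_{\gamma i}$. We write $\avg$ for the average over $i$.

\begin{lemma}\label{lem:product}
Let $(x_i)$ be a Galois family. Suppose that $\avg v_p(x_i)$ is at least $\lambda$ for $p\mid s$, at least $-\mu\,v_p(d)$ for $p\mid d_s$, and at least $0$ for the other primes. Then
\[s^{\lambda}\le d_s^{\,\mu}\,(\avg x_i^2)^{1/2}.\]
The inequality is strict unless all the $x_i^2$ are equal.
\end{lemma}

\begin{proof}
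The number $\prod x_i^2$ is rational and nonzero, so $\sum_p\avg v_p(x_i)\log p=\avg\log|x_i|$. Apply the AM-GM inequality to the right side.
\end{proof}

\section{The Galois action on rows and columns}\label{sec:galois}

To apply Lemma \ref{lem:product} we have to know that certain entries and minors of $U$ are nonzero. We will show that they are all conjugate. For the entries this is a form of the linear disjointness in \cite[\S3]{MR}.

\begin{lemma}\label{lem:disjoint}
If $K$ is an $S_n$ field and $K\not\cong L$, then $G$ is transitive on $X\times Y$.
\end{lemma}

\begin{proof}
The stabilizer of $\tau\in Y$ has an image of index at most $n$ in $\Sym(X)$. If this image has an orbit of size $k<n$, then $\binom nk\le n$. So $k$ is $1$ or $n-1$, and the image fixes some $\sigma$. This gives $\sigma(K)\subset\tau(L)$, a contradiction.
\end{proof}

\subsection{Blocks}

Suppose that $p\mid s$. Then $p$ is odd, and each of $K$ and $L$ has exactly one ramified prime above $p$, of ramification index $2$ and residue degree $1$. An element of the inertia group that moves $\sqrt p$ acts as a transposition on both $X$ and $Y$.

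Assume that $s>1$. Write $\sigma\sim\sigma'$ if $\sigma=\sigma'$ or some element of $G$ acts on $X$ as the transposition $(\sigma\,\sigma')$. This is a $G$-invariant equivalence relation, and we call its classes \emph{blocks}. They have a common size $m\ge2$. The stabilizer of a block $B$ induces all of $\Sym(B)$, so $G$ is transitive on the $n(m-1)$ ordered pairs of distinct equivalent elements. Let $m'$ be the size of the blocks of $Y$. If $K$ is an $S_n$ field, then $m=n\ge m'$.

\begin{proposition}\label{prop:blocks}
Suppose that $s>1$, $K\not\cong L$, $m\ge m'$ and $m\ge3$. Let $B\subset X$ be a block. The elements of $G$ that stabilize $B$ and fix $Y$ pointwise induce a nontrivial normal subgroup of $\Sym(B)$.
\end{proposition}

\begin{proof}
The subgroup is normal because the stabilizer of $B$ induces $\Sym(B)$. As the blocks are conjugate, it is enough to show that it is nontrivial for one block.

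Let $T$ and $T'$ be the sets of transpositions induced by $G$ on $X$ and on $Y$. Let $P\subset T\times T'$ be the set of pairs induced by a single element of $G$. It is nonempty and stable under conjugation, so it projects onto $T$ and onto $T'$. Suppose that $P$ contains $(t_1,t')$ and $(t_2,t')$ with $t_1\ne t_2$. Then some element of $G$ acts trivially on $Y$ and as $t_1t_2$ on $X$. It stabilizes all blocks and acts nontrivially on one of them, as required.

Otherwise $P$ is the graph of a surjection $T'\to T$. Since $|T|=n(m-1)/2\ge|T'|$, this is a bijection and $m=m'$. The bijection is $G$-equivariant, so it preserves the operation $(t_1,t_2)\mapsto t_1t_2t_1$. Call the set of the $m-1$ elements of $T$ that move $\sigma$ the star of $\sigma$. Transpositions that pairwise do not commute either move a common point or form a triangle. Hence the stars are exactly the sets of $m-1$ pairwise non-commuting elements of $T$ that contain no three distinct elements $t_1,t_2,t_1t_2t_1$. The bijection therefore takes stars to stars. As $m\ge3$, a star determines its point. We get a $G$-map $X\to Y$, contrary to $K\not\cong L$.
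\end{proof}

\section{Determinants of Casimir elements}\label{sec:det}

\subsection{Local considerations}

Fix a prime $p$. Let $\OO$ be the valuation ring of $\Qb_p$, with maximal ideal $\mm$, and let $W\subset\OO$ be the ring of integers of the maximal unramified extension of $\Q_p$. We extend the scalars of $V$ to $\Qb_p$ and consider the $\OO$-lattices
\[M=\Hom_\Z(O_K,\OO),\qquad M^\#=\sum_{\alpha\in O_K}\OO\cdot\tr_{K/\Q}(\alpha,\cdot).\]
Composition with $\phi$ identifies the corresponding lattices of $L$ with these two.

Parts (i) and (ii) of the next lemma are essentially contained in \cite[\S4]{MR}. Part (iii) is the congruence that we will exploit.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item There are numbers $\delta(\sigma)\ge0$ with $\sum_\sigma\delta(\sigma)=v_p(d)$ and $v_p(c_{\sigma\tau})\ge-\delta(\sigma)$ for all $\sigma,\tau$.
\item If $p\nmid d_s$, then $\{e_\sigma\}$ and $\{f_\tau\}$ span the same $\OO$-lattice $N$. In particular $U$ has entries in $\OO$.
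\item Let $p\mid s$, and let $(\sigma_1\,\sigma_2)$ and $(\tau_1\,\tau_2)$ be the transpositions given by inertia. Then $U$ has entries in $W[\sqrt p]$, and
\[e_{\sigma_1}-e_{\sigma_2}\equiv\pm(f_{\tau_1}-f_{\tau_2})\pmod{\mm N}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\delta(\sigma)=v_p(\sigma\mathcal D_K)$, where $\mathcal D_K$ is the different. The sum is $v_p(d)$ because $\mathcal D_K$ has norm $d$. Now use \eqref{eq:casimir} with an integral basis, for which $\alpha_k^*\in\mathcal D_K^{-1}$ and $\phi(\alpha_k)\in O_L$.

(ii) The ring $O_K\otimes W$ is a product of copies of $W$ and, for odd $p$, of $W[\sqrt p]$. We claim that the $e_\sigma$ span $M^\#+\sqrt p\,M$. This can be checked on each factor, and it is clear for $W$. For $W[\sqrt p]$, let $u_0,u_1$ be the coordinate functions of the basis $1,\sqrt p$. Then $M$ has basis $u_0,u_1$, the lattice $M^\#$ has basis $2u_0,2pu_1$, and the two embeddings are $u_0\pm\sqrt p\,u_1$. This proves the claim. The same argument applies to $L$, so the $f_\tau$ span the same lattice.

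(iii) Now there is exactly one factor $W[\sqrt p]$. All embeddings of $O_K$ and $O_L$ land in $W[\sqrt p]$, which with (ii) gives the first assertion. By the description above, the image of $\sqrt p\,M$ in $N/\mm N$ is the line spanned by $e_{\sigma_1}-e_{\sigma_2}$. It is likewise spanned by $f_{\tau_1}-f_{\tau_2}$. Both vectors have square $2$, so they agree up to sign modulo $\mm N$.
\end{proof}

At the primes dividing $d_s$ we need a bound for exterior products. It holds whether the ramification is tame or wild.

\begin{lemma}\label{lem:wedge}
There are numbers $\kappa(I)$, for nonempty $I\subset X$, with the following properties.
\begin{enumerate}[(i)]
\item The average of $\kappa(I)$ over the sets of size $k$ is $\dfrac{k(k-1)}{n(n-1)}\cdot\dfrac{v_p(d)}2$.
\item Let $\sigma_0\in I$. With respect to a basis of $M$, all coordinates of $\bigwedge_{\sigma\in I}e_\sigma$ and of $\bigwedge_{\sigma\in I\setminus\{\sigma_0\}}(e_\sigma-e_{\sigma_0})$ have valuation at least $\kappa(I)$. The single coordinate of $\bigwedge_{\sigma\in X}e_\sigma$ has valuation exactly $v_p(d)/2$.
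\end{enumerate}
There are numbers $\kappa'(J)$, for $J\subset Y$, with the same properties for the $f_\tau$.
\end{lemma}

\begin{proof}
Write $O_K\otimes W=\prod W[\pi_i]$ with $\pi_i$ uniformizers, and choose $a_i\in W$ that are distinct modulo $p$. Then $x=(a_i+\pi_i)_i$ generates $O_K\otimes W$ as a $W$-algebra. In the basis of $M$ dual to the powers of $x$ we have $e_\sigma=(1,\sigma x,\dots,(\sigma x)^{n-1})$. Put
\[\kappa(I)=\sum_{\{\sigma,\sigma'\}\subset I,\ \sigma\neq\sigma'}v_p(\sigma x-\sigma'x).\]
The coordinate of $\bigwedge_{\sigma\in X}e_\sigma$ is a Vandermonde determinant whose square is the discriminant of $W[x]$. Its valuation is therefore $\kappa(X)=v_p(d)/2$, and (i) follows. Each coordinate of $\bigwedge_{\sigma\in I}e_\sigma$ is the Vandermonde determinant of the $\sigma x$, $\sigma\in I$, times an integer polynomial in them. Since every $e_\sigma$ has first coordinate $1$, each nonzero coordinate of the second product is, up to sign, a coordinate of the first. The statement does not depend on the basis of $M$, and the same proof applies to $L$.
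\end{proof}

\subsection{Global inequalities}

Suppose that $d_s=1$. Then the $c_{\sigma\tau}$ are algebraic integers with all their conjugates in $[-1,1]$, so they lie in $\{0,\pm1\}$. Thus $U$ is a permutation matrix, and it defines a $G$-map $X\to Y$. This argument, from \cite[Theorem 5.5]{MR}, shows that $d_s>1$ whenever $K\not\cong L$. In the next two proofs we may therefore assume that $s>1$.

\begin{proposition}\label{prop:Sn}
If $K$ is an $S_n$ field, $n\ge3$, and $K\not\cong L$, then $s<d_s^{\,\theta_n}$.
\end{proposition}

\begin{proof}
Let $a=\lceil(n-1)/2\rceil$ and $b=\lfloor(n-1)/2\rfloor$. Take $I\subset X$ of size $a+1$, $J\subset Y$ of size $b+1$, and $\tau_0\in J$. Let $D(I,J)$ be the determinant, in the basis $\{e_\sigma\}$, of the $n$ vectors
\begin{equation}\label{eq:vectors}
e_\sigma\quad(\sigma\in I),\qquad f_\tau-f_{\tau_0}\quad(\tau\in J\setminus\{\tau_0\}).
\end{equation}
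Up to sign it depends only on $I$ and $J$, and $\gamma D(I,J)=\pm D(\gamma I,\gamma J)$ for $\gamma\in G$.

\emph{Non-vanishing.} For fixed $J$, the $D(I,J)$ are up to sign the maximal minors of the $n\times b$ matrix with columns $f_\tau-f_{\tau_0}$. This matrix has rank $b$, so one of them is nonzero. By Proposition \ref{prop:blocks}, the pointwise stabilizer of $Y$ induces on $X$ a group that contains $A_n$, or contains the normal Klein group when $n=4$. In either case it is transitive on the subsets of size $a+1$; note that $a+1=3$ when $n=4$. So every $D(I,J)$ is nonzero, and they form a Galois family.

\emph{The real place.} By the Cauchy--Binet formula, $\sum_ID(I,J)^2$ is the Gram determinant of the vectors $f_\tau-f_{\tau_0}$, which is $b+1$. Hence $\avg D^2=(b+1)/\binom nb<1$.

\emph{The primes dividing $d_s$.} Lemma \ref{lem:wedge} gives $v_p(D(I,J))\ge\kappa(I)+\kappa'(J)-v_p(d)/2$. Since $n(n-1)=a(a+1)+b(b+1)+2ab$, averaging yields
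\[\avg v_p(D)\ge-\mu\,v_p(d),\qquad\mu=\frac{ab}{n(n-1)}.\]
At all other primes $D(I,J)$ is integral, by Lemma \ref{lem:local}(ii).

\emph{The primes dividing $s$.} We use Lemma \ref{lem:local}(iii). If $\sigma_1,\sigma_2\in I$ and $\tau_1,\tau_2\in J$, the congruence is a linear relation among the vectors \eqref{eq:vectors} modulo $\mm N$. If $\sigma_1,\sigma_2\notin I$ and $\tau_1,\tau_2\notin J$, it shows that these vectors are all orthogonal to $e_{\sigma_1}-e_{\sigma_2}$ modulo $\mm$. In both cases $D(I,J)\in\mm\cap W[\sqrt p]$, so its valuation is at least $1/2$. Therefore $\avg v_p(D)\ge\lambda$, where
\[\lambda=\frac12\cdot\frac{(a+1)a\,(b+1)b+b(b-1)\,a(a-1)}{n^2(n-1)^2}=\frac{ab(ab+1)}{n^2(n-1)^2}.\]

Lemma \ref{lem:product} gives $s<d_s^{\,\mu/\lambda}$, and $\mu/\lambda=n(n-1)/(ab+1)$. This is $\theta_n$ for $n\ge4$.

For $n=3$ we can improve $\lambda$. Here $\prod_JD(I,J)$ is, up to sign, the Vandermonde determinant of the row of $U$ indexed by the element outside $I$. An orthogonal $3\times3$ matrix fixing $(1,1,1)$ conjugates the cyclic shift to itself or to its inverse. So the rows of $U$ are permutations of one another, and the three Vandermonde determinants agree up to sign. At $p\mid s$ one of them has valuation at least $1/2$, hence all three do. We may then take $\lambda=\frac19\cdot\frac32=\frac16=\mu$.
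\end{proof}

For an arbitrary Galois group we work with the rows of one block at a time.

\begin{proposition}\label{prop:general}
If $K\not\cong L$, then $s<d_s^{18}$.
\end{proposition}

\begin{proof}
The statement is symmetric in $K$ and $L$, so we assume that $m\ge m'$. Both families below are integral at the primes not dividing $d_s$.

\emph{Case $m\le4$.} The vectors $e_\sigma-e_{\sigma'}$, with $\sigma\sim\sigma'$ distinct, are conjugate. So they all have the same number $k$ of nonzero coordinates $c_{\sigma\tau}-c_{\sigma'\tau}$ in the basis $\{f_\tau\}$. These coordinates have sum $0$, and their squares have sum $2$. In particular $k\ge2$.

Suppose that $k=2$. Then each of our vectors has the form $f_\tau-f_{\tau'}$. If $m=2$, then $\sigma$ determines $\sigma'$, and $\sigma\mapsto\tau$ is a $G$-map. If $m\ge3$, fix $\sigma$. The $m-1$ vectors $e_\sigma-e_{\sigma'}$ have pairwise products $1$, which forces their supports in $Y$ to have exactly one common point. This again defines a $G$-map $X\to Y$. Hence $k\ge3$.

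Consider the Galois family of all these nonzero coordinates. Its mean square is $2/k<1$. By Lemma \ref{lem:local}(i), $v_p(c_{\sigma\tau}-c_{\sigma'\tau})\ge-\delta(\sigma)-\delta(\sigma')$, so we can take $\mu=2/n$. At $p\mid s$, each of the two vectors $\pm(e_{\sigma_1}-e_{\sigma_2})$ has at least $k-2$ nonzero coordinates of valuation at least $1/2$. The average valuation is thus at least
\[\frac{2}{n(m-1)}\cdot\frac{k-2}{k}\cdot\frac12\ge\frac1{9n}.\]
Lemma \ref{lem:product} gives $s<d_s^{18}$.

\emph{Case $m\ge5$.} Let $a=\lfloor m/3\rfloor$ and $b=m-1-a$. For $I\subset X$ and $J\subset Y$, let $U[I,J]$ be the matrix $(c_{\sigma\tau})_{\sigma\in I,\tau\in J}$ with a column of ones added. For each block $B$ there is a set $J_0$ of size $m-1$ with $U[B,J_0]$ invertible, because the rows of $U$ are independent. Consider the $G$-set of all quadruples $(B,J_0,I,J)$ with $B,J_0$ as just described and
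\[I\subset B,\quad|I|=a+1,\qquad J\subset J_0,\quad|J|=a.\]
To each quadruple attach $E=\det U[I,J]$.

The matrix $U[B,J]$ has rank $a+1$. By Proposition \ref{prop:blocks}, every even permutation of $B$ is induced by an element of $G$ that fixes $Y$ pointwise. So all maximal minors of $U[B,J]$ are nonzero, and the numbers $E$ form a Galois family. By the Cauchy--Binet formula and Hadamard's inequality, the squares of these minors add up to at most $m$. Hence $\avg E^2\le m/\binom m{a+1}<1$.

By Lemma \ref{lem:local}(i), $v_p(E)\ge-\sum_{\sigma\in I}\delta(\sigma)$. Since $G$ is transitive on $X$, we can take $\mu=(a+1)/n$.

Let $p\mid s$. If $\sigma_1,\sigma_2\in I$ and $\tau_1,\tau_2\notin J$, then two rows of $U[I,J]$ agree modulo $\mm$, so $v_p(E)\ge1/2$. The first condition holds for a proportion $a(a+1)/(n(m-1))$ of the quadruples. Given $B,J_0,I$, the second holds for a proportion at least $b(b-1)/((m-1)(m-2))$ of the sets $J$. Lemma \ref{lem:product} now gives $s<d_s^{\,\theta}$ with
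\[\theta=\frac{2(m-1)^2(m-2)}{ab(b-1)}.\]
For $m=3a$, $3a+1$, $3a+2$, the number $9ab(b-1)-(m-1)^2(m-2)$ equals
\[9a^2(a-2)+3a+2,\qquad9a^2(a-1),\qquad3a(3a^2-1)\]
respectively. It is nonnegative for $m\ge5$, so $\theta\le18$.
\end{proof}

\section{Arithmetic consequences}\label{sec:results}

\begin{theorem}\label{thm:Sn}
Let $K$ be a totally real $S_n$ number field, $n\ge3$. Let $L\not\cong K$ be a number field with $(O_K,\tr_{K/\Q})\cong(O_L,\tr_{L/\Q})$. Then:
\begin{enumerate}[(i)]
\item $d_s(K,L)>n^{n/2}$.
\item $d_s(K,L)^{\theta_n}>s_K$.
\item Up to isomorphism, only finitely many such pairs $(K,L)$ have a given value of $d_s(K,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:disjoint} the entries of $U$ are all conjugate. They are not all equal, so they are irrational, and they form a Galois family of mean square $1/n$. By Lemma \ref{lem:local} we can apply Lemma \ref{lem:product} with $\lambda=0$ and $\mu=1/n$, which gives $d_s\ge n^{n/2}$. In the case of equality the entries would be $\pm1/\sqrt n$, with both signs equally frequent. This is impossible, since their sum is $n$.

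(ii) This is Proposition \ref{prop:Sn}.

(iii) Fix $d_s$. By (i), $n$ is bounded. Each $d_sc_{\sigma\tau}$ is an algebraic integer of degree at most $n^2$ with all its conjugates in $[-d_s,d_s]$. So there are finitely many possibilities for the Galois extension $\Omega/\Q$ generated by the entries of $U$. We show that every $p\mid d_f$ ramifies in $\Omega$. This bounds $d$, and Hermite's theorem finishes the proof.

Suppose that $p\mid d_f$ is unramified in $\Omega$. Then $H=\Gal(\Qb/\Omega)$ contains the inertia group at $p$. Its image in $\Sym(X)$ is a normal subgroup containing an involution, so it is doubly transitive or it is the Klein group with $n=4$. For $\gamma\in H$ we have $c_{\gamma\sigma,\gamma\tau}=c_{\sigma\tau}$. Thus $U$ is an isomorphism between the permutation representations $\R^Y$ and $\R^X$ of $H$.

In the Klein case both are the regular representation. Each is a sum of four non-isomorphic lines, spanned by unit vectors with entries $\pm1/2$. The matrix $U$ matches these vectors up to sign, so it is rational, a contradiction.

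In the doubly transitive case $H$ has $\dim\Hom_H(\R^Y,\R^X)=2$ orbits on $X\times Y$. So the entries of $U$ take two values. These are conjugate, hence equally frequent, and we can write them as $1/n\pm x$. Subtract $1/n$ from each entry. The rows now have entries $\pm x$ and square length $nx^2=1-1/n$. The product of two distinct rows is $-1/n$, and it is an integer multiple of $x^2$. So $n/(n-1)$ is an integer, which is false.
\end{proof}

\begin{remark}
Part (i) contains parts (i) and (ii) of \cite[Theorem 5.2]{MR}, because $d_s\le\mathrm{rad}(d_s)^{n-1}$ for a tame field. The remaining part of that theorem allows wild ramification of index $2$ above $2$. It follows from the same proof if at $p=2$ one uses the bound $v_2(c_{\sigma\tau})\ge-1$ of \cite[Proposition 4.2]{MR}.
\end{remark}

\begin{theorem}\label{thm:general}
Let $K$ be a totally real number field and $L$ a number field with $s_K\ge d_s(K,L)^{18}$. Then $(O_K,\tr_{K/\Q})\cong(O_L,\tr_{L/\Q})$ if and only if $K\cong L$. In particular, $K$ is determined by its integral trace if $s_K\ge t_K^{18}$. For each $t$, all but finitely many totally real fields with $t_K=t$ are determined by their integral trace.
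\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:general}. The second follows because $d_s(K,L)$ divides $t_K$ when $d_L=d_K$. So a field that is not determined has $d_K<t_K^{19}$, and the Hermite--Minkowski theorem gives the third.
\end{proof}

\begin{corollary}\label{cor:density}
Let $n\ge3$.
\begin{enumerate}[(i)]
\item Consider the irreducible $f\in\Z[x]$ of degree $n$, with $n$ real roots and with coefficients in $[-T,T]$. The proportion of them for which $\Q[x]/(f)$ is determined by its integral trace tends to $1$ as $T\to\infty$.
\item Let $n\le5$. Among the totally real $S_n$ fields of discriminant at most $T$, the proportion determined by their integral trace tends to $1$ as $T\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $z\ge2$ let $\mathcal F_z$ be the set of totally real fields $K$ of degree $n$ such that $p^2\nmid d_K$ for all $p>z$. Since $v_p(d_K)$ is bounded in terms of $n$, the number $t_K$ is bounded on $\mathcal F_z$. By Theorem \ref{thm:general}, all but finitely many fields in $\mathcal F_z$ are determined by their integral trace. So it suffices to show that a single field has density $0$, and that the upper density of the complement of $\mathcal F_z$ tends to $0$ as $z\to\infty$.

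(ii) By \cite[Theorem 1.3]{Bh}, the number of totally real $S_n$ fields of discriminant at most $T$, and the number of those in $\mathcal F_z$, are asymptotic to positive constants times $T$. The two constants are Euler products that differ by a factor $1+O(p^{-2})$ at each $p>z$ and agree elsewhere. Their ratio tends to $1$.

(i) The real polynomials with $n$ distinct real roots form a nonempty open cone, and the reducible integer polynomials have density $0$. So the polynomials under consideration have positive lower density, and we may compute upper densities in $\Z^{n+1}$.

A given field has infinitely many completely split primes. A polynomial defining it cannot reduce to an irreducible polynomial of degree $n$ modulo any of them. Each of these primes excludes a proportion of residue classes that is bounded away from $0$, so the field occurs with density $0$.

Now regard $f$ as a binary form, and let $p$ be odd. Suppose that $f$ modulo $p$ is nonzero and has at least $n-1$ distinct roots in $\mathbb P^1(\overline{\mathbb F}_p)$. By Hensel's lemma, $\Q_p[x]/(f)$ is the product of an unramified algebra and an algebra of degree at most $2$. So $p^2$ does not divide the field discriminant. The remaining forms are those of the shape $\ell^3g$ or $h^2g$, with $\ell$ linear and $h$ quadratic. They make up a closed subscheme of $\mathbb A^{n+1}_\Z$ of codimension $2$. By Ekedahl's sieve (\cite{Ek}; see also \cite[\S3.2]{Bh}), the integer points that reduce into such a subscheme modulo some $p>z$ have upper density tending to $0$ as $z\to\infty$.
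\end{proof}

\section{Fields that are not determined by their trace}\label{sec:examples}

In both constructions we put two ring structures on the same lattice. The following lemma will show that the rings are maximal at most of the primes that matter.

\begin{lemma}\label{lem:max}
Let $R=\Z\oplus R_0$ be an order in an \'etale $\Q$-algebra of degree $n$, and let $p>n$ be prime. Suppose that $\Tr(xy)\in p\Z$ for all $x\in R_0$ and $y\in R$, and that $v_p(\mathrm{disc}\,R)=n-1$. Then the algebra is a field, $p$ is totally ramified in it, and $R$ is maximal at $p$.
\end{lemma}

\begin{proof}
Let $O$ be the maximal order of $R\otimes\Q_p$, let $\mathfrak r$ be its radical, and let $f=\dim_{\mathbb F_p}O/\mathfrak r$. For $x\in R_0$, all the $\Tr(x^k)$ with $k\ge1$ are divisible by $p$. By Newton's identities $x\in\mathfrak r$. Thus $R\subset\Z_p+\mathfrak r$, and $R\otimes\Z_p$ has index $p^i$ in $O$ with $i\ge f-1$. Since $v_p(\mathrm{disc}\,O)\ge n-f$, we get $n-1\ge n-f+2i$. Hence $f=1$ and $i=0$.
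\end{proof}

\subsection{Cubic fields}

We use the classical ring of a binary cubic form, whose trace form is given by the Hessian (cf. \cite{M1}). Let $\alpha$ be a root of an irreducible polynomial $Ax^3+3Bx^2+3Cx+D$ with $A,B,C,D\in\Z$. The elements $\omega=A\alpha+B$ and $\eta=D/\alpha+C$ have trace $0$ and satisfy
\begin{equation}\label{eq:table}
\begin{aligned}
\omega^2&=2(B^2-AC)-B\omega-A\eta,\\
\omega\eta&=(AD-BC)+C\omega+B\eta,\\
\eta^2&=2(C^2-BD)-D\omega-C\eta.
\end{aligned}
\end{equation}
So $1,\omega,\eta$ span an order.

\begin{theorem}\label{thm:cubic}
There are infinitely many pairs of non-isomorphic totally real $S_3$ fields $K,L$ with isometric integral traces and $s_K\ge d_s(K,L)/900$.
\end{theorem}

\begin{proof}
Let $z$ be a large power of $64$, and let $0<w<z^3$ with $w\equiv9\pmod{18}$. The numbers
\[2z^3-w,\qquad2z^3+w,\qquad q:=10z^3-3w\]
are prime to $6$. They are pairwise coprime, since a common divisor of two of them divides $16z^3$. The proportion of $w$ for which one of them is not square free is at most $\sum_{p\ge5}3/p^2+O(z^{-3/2})$, which is less than $1$. So we can choose $w$ with all three square free. Put $r=4z^6-w^2$.

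Let $K$ and $L$ be defined by the quadruples $(A,B,C,D)$ equal to
\[\bigl(1,\ 3z^2,\ z(3w-z^3),\ 3w^2-wz^3-3z^6\bigr),\qquad\bigl(3,\ z^2,\ z(w-3z^3),\ w^2-3wz^3-z^6\bigr).\]
The first polynomial, and the reciprocal of the second, are Eisenstein at $3$. In both cases
\[B^2-AC=zq,\qquad AD-BC=-wq,\qquad C^2-BD=z^5q.\]
By \eqref{eq:table}, both orders have the Gram matrix
\[(3)\ \perp\ 3q\begin{pmatrix}2z&-w\\-w&2z^5\end{pmatrix},\]
which is positive definite of determinant $27q^2r$. So the fields are totally real, and they are $S_3$ fields because $27q^2r$ is not a square. The orders are maximal at the primes dividing $q$ by Lemma \ref{lem:max}. They are maximal at $3$ because wild ramification makes the field discriminants divisible by $27$. At the other primes they are maximal because $r$ is square free. Hence the integral traces are isometric, and
\[s_K=r\ge3z^6,\qquad d_s(K,L)=27q^2\le2700z^6.\]

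The only shortest nonzero vectors of $\Z\omega+\Z\eta$ are $\pm\omega$, because $r/4z>z$. The reflection fixing $\omega$ sends $\eta$ to $-\eta-(w/z)\omega$, which is not in the lattice. So the only isometries of this lattice are $\pm1$. An isomorphism $K\to L$ would therefore take the pair $(\omega,\eta)$ of $K$ to plus or minus that of $L$. By \eqref{eq:table} it would preserve $|A|$, which is $1$ for $K$ and $3$ for $L$. Thus $K\not\cong L$.
\end{proof}

\subsection{Quartic fields}

We start from two symmetric determinantal representations of one plane cubic curve. From each of them we build a quartic ring, by Euler's formula for the roots of a quartic in terms of its resolvent cubic.

\begin{theorem}\label{thm:quartic}
For infinitely many square free integers $q$ prime to $6$, there are two non-isomorphic totally real $S_4$ fields of discriminant $q^3$ with isometric integral traces.
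\end{theorem}

\begin{proof}
The matrices
\[S=\begin{pmatrix}-a-b&2b&5b\\2b&2b&2b\\5b&2b&a-b\end{pmatrix},\qquad
S'=\begin{pmatrix}-a-b&4b&-b\\4b&2b&4b\\-b&4b&a-b\end{pmatrix}\]
have the same characteristic polynomial $y^3-(a^2+36b^2)y+2a^2b$. Its discriminant is $4q$, where
\[q=a^6+81a^4b^2+3888a^2b^4+46656b^6.\]

\emph{The parameters.} Put $b=32(a+3c)$. As a cubic in $a^2/b^2$, the polynomial $q/b^6$ has positive derivative on $\R$ and nonzero constant term. So $q$ is a binary sextic in $(a,c)$ with nonzero discriminant. It has no fixed prime divisor: take $a=1$, and for $p\ge5$ also $b\equiv0\pmod p$. By Greaves \cite{Gr}, an integral binary form of degree at most $6$ with these two properties is square free at a positive proportion of the integer points. As $q$ is positive definite, it takes infinitely many square free values.

Fix $(a,c)$ with $q$ square free. Since $q\equiv a^6\pmod{144}$, both $a$ and $q$ are prime to $6$. Hence $3\nmid b$, so $q>1$ and the characteristic polynomial is irreducible modulo $3$.

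\emph{The rings.} For $x=(x_1,x_2,x_3)$ put $F(x)=\frac12\det(x,Sx,S^2x)$. Since $S\equiv\mathrm{diag}(-a,0,a)$ modulo $32$, the cubic form $F$ has integer coefficients, and
\begin{equation}\label{eq:Fmod}
F\equiv a^3x_1x_2x_3\pmod{16}.
\end{equation}
Let $\xi_1,\xi_2,\xi_3$ be the coordinates of $x$ in an orthonormal eigenbasis of $S$, with signs chosen so that $F=\sqrt q\,\xi_1\xi_2\xi_3$. In the ring $\R^4$ put $\chi_1=(1,1,-1,-1)$, $\chi_2=(1,-1,1,-1)$, $\chi_3=\chi_1\chi_2$, and
\[\iota(x)=\sqrt q\,(\xi_1\chi_1+\xi_2\chi_2+\xi_3\chi_3).\]
Then $\iota(x)^2=q\,(x\cdot x)+2\iota(\nabla F(x))$. Polarizing,
\begin{equation}\label{eq:mult}
\iota(x)\iota(y)=q\,(x\cdot y)+\iota\bigl(\nabla F(x+y)-\nabla F(x)-\nabla F(y)\bigr).
\end{equation}
So $R=\Z\oplus\iota(\Z^3)$ is an order in a totally real quartic \'etale algebra $K$, and
\[\Tr\iota(x)=0,\qquad\Tr\bigl(\iota(x)\iota(y)\bigr)=4q\,(x\cdot y),\qquad\Tr\bigl(\iota(x)^3\bigr)=24qF(x).\]
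Define $F',\iota',R',L$ in the same way from $S'$. The linear map $\phi:K\to L$ with $\phi(1)=1$ and $\phi(\iota(x))=\iota'(x)$ is an isometry that takes $R$ onto $R'$.

\emph{The maximal orders.} The discriminant of $R$ is $4^4q^3$. By Lemma \ref{lem:max}, $K$ is a field and $R$ is maximal at all odd primes. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\Z^3$, and put $u_i=a^{-3}\iota(\varepsilon_i)\in R\otimes\Z_2$. By \eqref{eq:Fmod} and \eqref{eq:mult}, modulo $16$ we have $u_i^2\equiv1$, and $u_iu_j\equiv u_k$ for $\{i,j,k\}=\{1,2,3\}$. So the four elements
\[\tfrac14(1+\nu_1u_1+\nu_2u_2+\nu_1\nu_2u_3),\qquad\nu_1,\nu_2\in\{\pm1\},\]
multiply like orthogonal idempotents, up to errors in $R\otimes\Z_2$. Their $\Z_2$-span contains $R\otimes\Z_2$ with index $16$. It is therefore a ring of unit discriminant, so it equals $O_K\otimes\Z_2$. The same description holds for $L$. Hence $\phi(O_K)=O_L$ and $d_K=d_L=q^3$.

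\emph{The Galois groups.} The sum of the first two coordinates of $\iota(x)$ is $2\sqrt q\,\xi_1$. So the coefficients of this linear form lie in the Galois closure of $K$. They form an eigenvector of $S$, so the Galois closure contains an eigenvalue, which has degree $3$. The Galois group thus contains $A_4$, and it is $S_4$ because $q^3$ is not a square. The same holds for $L$.

\emph{The fields are not isomorphic.} An isomorphism would have the form $\iota(x)\mapsto\iota'(gx)$, with $g$ an orthogonal matrix over $\Z[1/2]$ such that $F'(gx)=F(x)$. If a sum of three squares of integers is divisible by $4$, then all three are even. So $g$ is integral, hence a signed permutation matrix, and $F(\varepsilon_1)=\pm F'(\varepsilon_i)$ for some $i$. But $F(\varepsilon_1)/b^2=5a-36b$ is odd, while the three numbers $F'(\varepsilon_i)/b^2$ are $36b-2a$, $-16a$ and $-36b-2a$, which are even.
\end{proof}

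\begin{remark}
We expect the answer to Question \ref{q} to be negative for $n\ge5$ too, but we have no proof. Suppose that, outside a fixed finite set, every prime ramified in $K$ is totally ramified. Then the trace zero form of $K$ is a multiple of an integral form of bounded determinant, and there are finitely many classes of those. So sufficiently many totally real $S_n$ fields of this kind with a common discriminant would include two with isometric integral traces. We do not know how to construct such fields.
\end{remark}

\end{document}
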